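\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Sol}{\mathcal{S}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\step}[1]{\medskip\noindent\textsl{#1}}
\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lema}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[]{Boundary Estimates and Large Time Behavior for Hamilton-Jacobi Equations with $p$-Laplacian Diffusion.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the equation $u_t-\Delta_pu+|Du|^q=f$, with $q>p>2$, in a bounded domain with generalized Dirichlet conditions. We prove that for all continuous data there is a constant $c$ such that $u+ct$ converges uniformly to a stationary solution. So far only the behavior of $u/t$ was known. In the periodic setting we reach the same conclusion for every Lipschitz solution and every locally Lipschitz Hamiltonian, convex or not, although the strong maximum principle and the uniqueness of stationary solutions may both fail. The proof uses the H\"older estimates produced by the coercive gradient term, and it replaces linearization at critical points by a comparison with multiples of the solution.
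\end{abstract}

\maketitle

\section{Introduction.}

In~\cite{AB}, Attouchi and Barles study the degenerate parabolic problem
\begin{equation}\label{DP}\tag{DP}
\left\{\begin{array}{ll}
u_t-\Delta_pu+|Du|^q=f(x) & \mbox{in }\Omega\times(0,\infty),\\
u=g & \mbox{on }\partial\Omega\times(0,\infty),\\
u(\cdot,0)=u_0 & \mbox{in }\bar\Omega,
\end{array}\right.
\end{equation}
where $\Omega\subset\R^N$ is a bounded smooth domain, $\Delta_pu=\mathrm{div}(|Du|^{p-2}Du)$ and $q>p\geq2$. In this range the gradient may blow up at the boundary and the values $g$ may be lost. They prove that, with the boundary condition taken in the viscosity sense, there is a unique global continuous solution. They also show that $u(x,t)/t$ tends to a constant $-c\leq0$, which is determined by an ergodic problem with state constraints.

For $p=2$ much more is true: Tabet Tchamba~\cite{T} proved that $u+ct$ converges uniformly to a stationary solution. To our knowledge, it has remained open whether this holds for $p>2$. We prove that it does, in every dimension and for all continuous data (Theorem~\ref{teoD}).

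The difficulty lies in the method used for $p=2$, which goes back to Barles and Souganidis~\cite{BS2}. One applies the strong maximum principle to the difference between $u$ and a stationary solution. For $p>2$ the equation satisfied by this difference degenerates where the gradients vanish. Strong comparison principles are then known only under additional conditions, such as a strict sign of the right-hand side~\cite{DS}. Even the uniqueness of the ergodic profile is known only in special cases, see~\cite{LP,BDL}.

The convergence results for degenerate equations in~\cite{CGMT,LN} do not apply either. There the diffusion does not depend on the gradient, and the degeneracy is compensated by the strict convexity of the Hamiltonian or by a related condition. The operator in~\eqref{DP} is not convex in $(Du,D^2u)$. For the $p$-Laplacian with a gradient term, the convergence results that we know concern special situations, such as one-dimensional or radial solutions with $f=0$, see~\cite{St,BLS}. We also mention the recent study~\cite{GYZ} of capillary-type boundary conditions.

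Our argument does not need convexity at all. This is seen most clearly for the periodic equation
\begin{equation}\label{E}\tag{E}
u_t-\Delta_pu+H(x,Du)=0 .
\end{equation}
We show that, for any locally Lipschitz $H$, every solution with a bounded gradient converges up to a linear function of time (Theorem~\ref{teoT}). This extends the convergence theorem of~\cite{BS2} for time-independent equations to the $p$-Laplacian. It covers all continuous initial data when $H=|Du|^q-f(x)$, with $q\geq1$ and $f$ Lipschitz. The limit cannot be identified by uniqueness, since there may be a continuum of different stationary profiles (Section~\ref{secex}).

We follow the strategy that Barles, Koike, Ley and Topp~\cite{BKLT} devised for nonlocal equations, which has two parts. The first, which originates in~\cite{CLP}, is to use the coercive gradient term to build power-like barriers. These give H\"older estimates that do not depend on the size of the solution. For~\eqref{DP} they provide the compactness, and they are the starting point of our gradient estimates and of our analysis at the boundary. The second part is to avoid linearization by comparing one solution with $\mu$ times another, and then letting $\mu\uparrow1$. In~\cite{BKLT} the gain from this comes from the Hamiltonian. We use it in that way near the boundary, where the gradient is large. At critical points we extract the gain from the time derivative instead.

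More precisely, we maximize $U(x,s)-U(x,t)-\eta(s-t)$ over the limits $U$ of the time translates of the solution. A functional of this kind, combined with a factor $\mu$, was introduced for first-order equations in~\cite{BS1}. Suppose that the maximum is positive. If the gradient does not vanish at a maximum point, the classical strong maximum principle forces $U_t=\eta$ nearby. This freezes the gradient, so the equation stays nondegenerate at that point for all earlier times, and $U$ is unbounded. If the gradient vanishes at all maximum points, then the gain of order $(1-\mu)\eta$ dominates every error term. The idea of treating the nondegenerate and degenerate regions separately appears in~\cite{LN}, where the regions are fixed subsets of the torus. Here they depend on the solution.

Section~\ref{secreg} contains the interior and boundary estimates. In Section~\ref{seccomp} we prove the comparison results and the bounds needed for~\eqref{DP}. The convergence theorems are stated and proved in Section~\ref{secLTB}.

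\medskip\noindent
{\bf Basic Notation.}
Throughout the paper $p>2$. We write $\Delta_pu=\Tr(A(Du)D^2u)$, where
$$A(\xi)=|\xi|^{p-2}I+(p-2)|\xi|^{p-4}\xi\otimes\xi,\qquad A(0)=0 .$$
The matrix $A$ is continuous, homogeneous of degree $p-2$, and satisfies $A(\xi)\geq|\xi|^{p-2}I$. The set $\Omega$ is bounded, open and connected, with $C^2$ boundary, and $d$ is the distance to $\partial\Omega$. We write $x=(x',x_N)$ and $\Pi=\{x_N>0\}$. Solutions are continuous viscosity solutions unless stated otherwise. We refer to~\cite{CIL} for this theory, and in particular for the theorem of sums.

\section{Regularity.}\label{secreg}

\subsection{Assumptions and Main Regularity Results.}
In this section $q>p$, and we set
$$\beta=\frac{q-p}{q-p+1},\qquad\mbox{so that}\qquad(1-\beta)(q-p+1)=1 .$$
For an open set $O$ and $\Lambda\geq0$, we denote by $\Sol_\Lambda(O)$ the set of functions $v\in C(\bar O)$ that satisfy both inequalities
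\begin{equation}\label{two}
-\Lambda\leq-\Delta_pv+|Dv|^q\leq\Lambda\quad\mbox{in }O
\end{equation}
in the viscosity sense. We say that $v$ is \emph{constrained} on a relatively open set $\Gamma\subset\partial O$ if the supersolution inequality also holds at the points of $\Gamma$, for test functions touching $v$ from below relative to $\bar O$. Note that
\begin{equation}\label{scal}
x\mapsto r^{-\beta}v(x_0+rx)\quad\mbox{satisfies~\eqref{two} with }\Lambda r^{q(1-\beta)}\mbox{ in place of }\Lambda .
\end{equation}

\begin{teo}\label{teoint}
There are $\alpha\in(0,1)$ and $C>0$, depending only on $N,p,q,\Lambda$ and $\Omega$, such that every $v\in\Sol_\Lambda(\Omega)$ satisfies
$$|v(x)-v(y)|\leq C|x-y|^\beta\quad\mbox{for all }x,y\in\bar\Omega .$$
Moreover, on each compact subset of $\Omega$, the gradient $Dv$ is bounded in $C^\alpha$ uniformly in $v\in\Sol_\Lambda(\Omega)$.
\end{teo}

The H\"older estimate is known, see~\cite{AB}, and related gradient bounds are proved in~\cite{LP}. We give a proof because we need the gradient bound for the inequalities~\eqref{two}. The next result describes the points where the boundary condition is lost.

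\begin{teo}\label{teobdy}
\emph{(i)} Given $r_0,R>0$, there is $\delta>0$ with the following property. Let $0<d(x)\leq\delta$ and let $z$ be the point of $\partial\Omega$ nearest to $x$. If $v\in\Sol_\Lambda(\Omega)$ is constrained on $\partial\Omega\cap B_{r_0}(z)$, then $|Dv(x)|\geq R$.

\emph{(ii)} Let $v_1,v_2\in\Sol_\Lambda(\Omega)$ and $\mu\in(0,1)$. If $v_2$ is constrained near $z\in\partial\Omega$, then $\mu v_1-v_2$ does not have a local maximum at $z$ relative to $\bar\Omega$.
\end{teo}

\subsection{Key Technical Lemmas.}
We use the following known fact.

\medskip\noindent
{\bf (R)} \textsl{If $v\in C(\bar B_1)$ satisfies $-\Lambda\leq\Delta_pv\leq\Lambda$ in $B_1$ in the viscosity sense, then $Dv$ is bounded in $C^\alpha(B_{1/2})$ in terms of $N,p,\Lambda$ and $\mathrm{osc}\,v$. Here $\alpha=\alpha(N,p)\in(0,1)$.}

\medskip\noindent
Indeed, both inequalities hold in the weak sense by~\cite{JJ}. Hence $\Delta_pv\in L^\infty$, and~\cite{DiB,Tol} apply.

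We also recall the form of the theorem of sums used by Ishii and Lions~\cite{IL}. Consider a penalization $L\omega(|x-y|)$ with $\omega'>0>\omega''$, at a maximum point where $s=|x-y|>0$, and set $e=(x-y)/s$. Then the matrices $X,Y$ can be chosen so that
\begin{equation}\label{IL}
X\leq Y,\quad\langle(X-Y)e,e\rangle\leq2L\omega''(s),\quad
\|X\|+\|Y\|\leq CL\Big(\frac{\omega'(s)}{s}+|\omega''(s)|\Big).
\end{equation}
In particular $\Tr(A(P)(Y-X))\geq2L|P|^{p-2}|\omega''(s)|$ for every $P$.

\begin{lema}\label{lemint}
If $v\in\Sol_\Lambda(B_1)$, then $\|Dv\|_{C^\alpha(B_{1/4})}\leq C(N,p,q,\Lambda)$.
\end{lema}

\begin{proof}
\step{1.- H\"older estimate.} We use the barrier of~\cite{CLP,BKLT}. Let $x_0\in\bar B_{3/4}$ and $r=1/8$. For $s=|y-x_0|\leq r$, define
$$\Theta(y)=C_1\big(s^\beta+r^\beta-(r-s)^\beta\big),\qquad\varrho=\min\{s,r-s\}.$$
The radial derivatives satisfy $\Theta'\geq C_1\beta\varrho^{\beta-1}$ and $\Theta''\leq\Theta'/\varrho$. Hence, for $0<s<r$ and $C_1$ large,
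$$-\Delta_p\Theta+|D\Theta|^q\geq\big((C_1\beta)^{q-p+1}-N-p\big)\frac{(\Theta')^{p-1}}{\varrho}>\Lambda .$$
Maximize $v(x)-\Theta(y)-|x-y|^2/\epsilon$ over $\bar B_1\times\bar B_r(x_0)$. For small $\epsilon$, a maximum point $(\bar x,\bar y)$ has $\bar x\in B_1$. Since $\Theta$ has infinite slope on $\partial B_r(x_0)$, the point $\bar y$ is not on this sphere. If $\bar y\neq x_0$, then $v-\Theta(\cdot-\bar x+\bar y)$ has a local maximum at $\bar x$, which contradicts~\eqref{two}. Thus $\bar y=x_0$. Letting $\epsilon\to0$, we get
$$v(y)-v(x_0)\leq\Theta(y)\leq2C_1|y-x_0|^\beta .$$
It follows that $|v(x)-v(y)|\leq C|x-y|^\beta$ in $\bar B_{3/4}$.

\step{2.- Lipschitz estimate.} Let $x_0\in B_{1/2}$ and $\omega(s)=s-s^{1+\beta/2}/8$, so that $1/2\leq\omega'\leq1$ on $[0,2]$. Fix $K\geq16\,\mathrm{osc}_{B_{3/4}}v$ by means of Step 1. We claim that, for $L$ large,
$$v(x)-v(y)-L\omega(|x-y|)-K|x-x_0|^2-K|y-x_0|^2\leq0\quad\mbox{on }\bar B_{3/4}\times\bar B_{3/4}.$$
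Otherwise there is a positive maximum at an interior point $(x,y)$, with $s=|x-y|>0$. By Step 1,
\begin{equation}\label{Ls}
L\leq Cs^{\beta-1},\qquad|x-x_0|+|y-x_0|\leq Cs^{\beta/2}.
\end{equation}
Let $P=L\omega'(s)e$. The test gradients at $x$ and $y$ differ from $P$ by at most $Cs^{\beta/2}$. The test Hessians are $X+2KI$ and $Y-2KI$, with $X,Y$ as in~\eqref{IL}. Subtracting the two inequalities in~\eqref{two}, we obtain
$$L^{p-1}s^{\beta/2-1}\leq C\big(1+L^{p-2}+L^{p-2}s^{\beta/2-1}+L^{q-1}s^{\beta/2}\big).$$
For $L\geq1$ this gives $1\leq C(L^{-1}+L^{q-p}s)$. By~\eqref{Ls}, $L^{q-p}s\leq Cs^{1-\beta}\leq C/L$, which is a contradiction for $L$ large.

Taking $y=x_0$ in the claim, we see that $v$ is Lipschitz in $B_{1/2}$ with a controlled constant. Therefore $\Delta_pv$ is bounded there in the viscosity sense, and (R) concludes the proof.
\end{proof}

The next lemma records what linearization still gives. It does not involve $q$.

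\begin{lema}\label{lemlin}
Let $H(x,\xi)$ be continuous, and locally Lipschitz in $\xi$, locally uniformly in $x$. Let $u_1,u_2$ be locally Lipschitz solutions of~\eqref{E} in an open subset of $\R^{N+1}$, with $Du_1$ and $Du_2$ continuous. Set $w=u_1-u_2$ and $\rho=|Du_1|+|Du_2|$. Then $w$ is a weak solution of
\begin{equation}\label{lin}
w_t-\mathrm{div}(aDw)+b\cdot Dw=0,
\end{equation}
where $a$ is symmetric, $C^{-1}\rho^{p-2}I\leq a\leq C\rho^{p-2}I$, and
$$b=\frac{H(x,Du_1)-H(x,Du_2)}{|Dw|^2}\,Dw\qquad(b=0\mbox{ where }Dw=0).$$
If $w$ has a local maximum at $(x_0,t_0)$ and $Du_1(x_0,t_0)\neq0$, then $w$ is constant on $B_r(x_0)\times[t_0-r,t_0]$ for some $r>0$.
\end{lema}

\begin{proof}
We first show that $u=u_i$ solves~\eqref{E} in the sense of distributions, arguing as in~\cite{JJ}. The sup-convolution $u^\epsilon$ of $u$ in $(x,t)$ is semiconvex. Locally and almost everywhere, it satisfies
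$$u^\epsilon_t-\Tr(A(Du^\epsilon)D^2u^\epsilon)+H(x,Du^\epsilon)\leq o(1).$$
By mollification and Fatou's lemma, the distribution $\Delta_pu^\epsilon$ is at least the function $\Tr(A(Du^\epsilon)D^2u^\epsilon)$. Moreover $Du^\epsilon\to Du$ locally uniformly, because $Du$ is continuous. Hence $u$ is a weak subsolution. Inf-convolution shows that it is a weak supersolution.

Subtracting the two equations gives~\eqref{lin}, with $a=\int_0^1A(Du_2+sDw)\,ds$. Near a point where $Du_1\neq0$, this equation is uniformly parabolic with bounded coefficients. The last assertion then follows from the Harnack inequality~\cite{AS}.
\end{proof}

We now classify the blow-up limits at constrained points. For $p=2$, one-dimensional symmetry results of this type are due to Porretta and V\'eron~\cite{PV} and to Filippucci, Pucci and Souplet~\cite{FPS}. Set
$$\kappa=\frac{q-p+1}{p-1},\qquad C_*=\frac{\kappa^{\beta-1}}{\beta}.$$

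\begin{lema}\label{lemhalf}
Let $V\in\Sol_0(\Pi)$ be constrained on $\partial\Pi$, and assume that $|V(x)-V(y)|\leq C_0|x-y|^\beta$ in $\bar\Pi$. Then $V(x)=V(0)-C_*x_N^\beta$.
\end{lema}

\begin{proof}
By Lemma~\ref{lemint} and~\eqref{scal}, every $V\in\Sol_0(\Pi)$ is $C^1$ in $\Pi$ and satisfies
\begin{equation}\label{gradhalf}
|DV(x)|\leq Cx_N^{\beta-1}.
\end{equation}

\step{1.- No cone touches $V$ from below on $\partial\Pi$.} Suppose that $V(x)\geq V(x_0)-L|x-x_0|$ near some $x_0\in\partial\Pi$. Let $z=x_0-\epsilon e_N$ and
$$\phi(x)=(2L+1)\,\epsilon\,\big[(|x-z|/\epsilon)^{-N-1}-1\big].$$
On $\bar\Pi\cap\partial B_\epsilon(x_0)$ we have $|x-z|\geq\sqrt2\,\epsilon$, and so $V-\phi>V(x_0)=(V-\phi)(x_0)$. Hence $V-\phi$ has a local minimum relative to $\bar\Pi$ in $B_\epsilon(x_0)$. At that point $|D\phi|\leq C$ and $\Delta_p\phi\geq1/(C\epsilon)$. For small $\epsilon$ this contradicts the supersolution inequality.

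\step{2.- Monotonicity.} We claim that $V(x+\tau)\leq V(x)$ whenever $\tau_N>0$. If not, we can fix $\epsilon>0$, and then $\delta>0$, so small that
$$S:=\sup\{V(x+\tau)-V(x)-\epsilon|\tau|:\ x\in\bar\Pi,\ \tau_N\geq\delta\}>C_0\delta^\beta .$$
Along a maximizing sequence, $\tau$ is bounded by the H\"older estimate, and $x_N$ is bounded by~\eqref{gradhalf}. The hypotheses are stable under tangential translations, addition of constants and locally uniform limits. We may therefore replace $V$ by such a limit and assume that $S$ is attained, for some $\tau=\bar\tau$. Let
$$Z=\{x\in\bar\Pi:\ V(x+\bar\tau)-V(x)-\epsilon|\bar\tau|=S\}.$$
This set is closed and nonempty. Since $V(\cdot+\bar\tau)$ is Lipschitz on $\bar\Pi$, Step 1 shows that $Z\cap\partial\Pi=\emptyset$.

Let $x\in Z$ and $\xi=DV(x+\bar\tau)$. Optimality in $\tau$ gives $\xi'=\epsilon\bar\tau'/|\bar\tau|$. If $\bar\tau'=0$, then $\bar\tau_N>\delta$ because $S>C_0\delta^\beta$, and so $\xi_N=\epsilon$. In both cases $\xi\neq0$. By Lemma~\ref{lemlin}, the set $Z$ is open. Hence $Z=\bar\Pi$, which is a contradiction.

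\step{3.- Conclusion.} By Step 2 and continuity, $V$ is a nonincreasing function of $s=x_N$ alone. On an interval where $V'<0$, the equation reads $(|V'|^{p-1-q})'=\kappa$. Thus $V'$ cannot tend to zero at a finite endpoint of such an interval. It follows that either $V'\equiv0$, or $V'(s)=-(\kappa(s+s_0))^{\beta-1}$ on $(0,\infty)$ for some $s_0\geq0$. By Step 1, $V$ is not Lipschitz up to $s=0$. This leaves only the second case with $s_0=0$.
\end{proof}

\subsection{Proofs of the Main Regularity Results.}

\begin{proof}[Proof of Theorem~\ref{teoint}]
Lemma~\ref{lemint} and~\eqref{scal} give the interior bounds, together with $|Dv|\leq Cd^{\beta-1}$ in $\Omega$. Since $\partial\Omega$ is $C^2$, the H\"older estimate follows by integration: to join two nearby points $x$ and $y$, first move both a distance $|x-y|$ along the inner normal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teobdy}]
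Let $v_k\in\Sol_\Lambda(\Omega)$, $z_k\in\partial\Omega$ and $r_k\to0$. Let $O_k$ be an orthogonal matrix sending $e_N$ to the inner normal at $z_k$. Extend $v_k$ to $\R^N$ with the same H\"older constant, and set
$$V_k(x)=r_k^{-\beta}\big(v_k(z_k+r_kO_kx)-v_k(z_k)\big).$$
By Theorem~\ref{teoint}, Lemma~\ref{lemint} and~\eqref{scal}, a subsequence converges locally uniformly, and in $C^1_{loc}(\Pi)$, to a $\beta$-H\"older function $V\in\Sol_0(\Pi)$. Suppose in addition that each $v_k$ is constrained on $\partial\Omega\cap B_{r_0}(z_k)$. The rescaled domains converge to $\Pi$, so $V$ is constrained on $\partial\Pi$ by stability. Lemma~\ref{lemhalf} then gives $V=-C_*x_N^\beta$.

(i) If the statement fails, there are $v_k$ and $x_k$ as in the statement with $r_k=d(x_k)\to0$ and $|Dv_k(x_k)|<R$. But $|Dv_k(x_k)|=r_k^{\beta-1}|DV_k(e_N)|\to\infty$.

(ii) Suppose that there is a local maximum at $z$, and blow up $v_1$ and $v_2$ at $z$. The limit $V_1\in\Sol_0(\Pi)$ of the first sequence satisfies $\mu V_1\leq-C_*x_N^\beta$. Fix $1<\lambda<1/\mu$. For $\epsilon\in(0,1)$ and $x_N\geq1$, let
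$$\Psi(x)=-\lambda C_*(x_N-1)^\beta+\epsilon\sqrt{1+|x'|^2}.$$
Then $V_1-\Psi\leq-(\mu^{-1}-\lambda)C_*x_N^\beta-\epsilon\sqrt{1+|x'|^2}$. Hence $V_1-\Psi$ attains its maximum over $\{x_N\geq1\}$ at a point $x^\epsilon$, and $x_N^\epsilon$ is bounded uniformly in $\epsilon$. By~\eqref{gradhalf}, $V_1$ is Lipschitz on $\{x_N\geq1\}$, whereas the slope of $\Psi$ blows up as $x_N\downarrow1$. Hence $x_N^\epsilon-1$ is bounded below by a positive constant. The subsolution inequality at $x^\epsilon$ now reads
$$(\lambda^q-\lambda^{p-1})\big(\kappa(x_N^\epsilon-1)\big)^{q(\beta-1)}\leq O(\epsilon).$$
This is false for small $\epsilon$.
\end{proof}

\section{Comparison and Bounds for the Dirichlet Problem.}\label{seccomp}

In this section we assume
\begin{equation}\label{data}
q>p,\qquad f,u_0\in C(\bar\Omega),\qquad g=u_0|_{\partial\Omega}.
\end{equation}
The boundary condition in~\eqref{DP} has the usual meaning. The subsolution inequality for the equation holds at boundary points where $u>g$, and the supersolution inequality holds at boundary points where $u<g$. We rely on the following result of Attouchi and Barles.

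\begin{teo}[\cite{AB}]\label{teoAB}
Under~\eqref{data}, problem~\eqref{DP} has a unique solution $u\in C(\bar\Omega\times[0,\infty))$. If $\underline u$ and $\bar u$ are a continuous subsolution and supersolution, with $\underline u(\cdot,0)\leq u_0\leq\bar u(\cdot,0)$, then $\underline u\leq u\leq\bar u$.
\end{teo}

Consequently, the solutions with data $u_0$ and $u_0'$ differ by at most $\|u_0-u_0'\|_\infty$ at all times. If $u_0\in C^2(\bar\Omega)$, then $u_0\mp Ct$ are a subsolution and a supersolution for $C$ large. Comparing $u$ with $u(\cdot,\cdot+h)\mp Ch$, we see that $u$ is Lipschitz in $t$.

For a solution that is Lipschitz in $t$, every test function has a bounded time derivative at the contact point. Penalizing by $(t-t_0)^2/\epsilon$, we find that each time slice satisfies the corresponding stationary inequalities, with $u_t$ replaced by a constant. In particular $u(\cdot,t)\in\Sol_\Lambda(\Omega)$ with $\Lambda$ independent of $t$, and $u(\cdot,t)$ is constrained on the set where $u(\cdot,t)<g$.

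Such a solution also satisfies $u\leq g$ on $\partial\Omega$. Indeed, suppose that $u(z,t)>g(z)$, and take an exterior ball $\bar B_r(z')$ that meets $\bar\Omega$ only at $z$. The maximum points of $u(x,t)-K|x-z'|$ over $\bar\Omega$ tend to $z$ as $K\to\infty$. There the subsolution inequality gives $K^q-(N-1)K^{p-1}/r\leq\Lambda$, which is absurd.

Let $G$ be either $g$ or the constant $+\infty$. We call \emph{$G$-solution} a solution of the equation in~\eqref{DP} that is continuous up to $\partial\Omega$ and Lipschitz in $t$, satisfies $u\leq G$ on $\partial\Omega$, and satisfies the supersolution inequality at boundary points where $u<G$.

\begin{prop}\label{comp}
Let $u_1,u_2$ be $G$-solutions for $t\geq t_0$. Then $\max_{\bar\Omega}(u_1-u_2)^+(\cdot,t)$ is nonincreasing in $t$. If $G=+\infty$, the same holds without the positive part.
\end{prop}

\begin{proof}
Let $\mu\in(0,1)$. The function $\bar u=\mu u_1$ solves
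$$\mu^{p-2}\bar u_t-\Delta_p\bar u+\mu^{p-1-q}|D\bar u|^q=\mu^{p-1}f .$$
Since $\bar u$ is Lipschitz in $t$ and $\mu^{p-1-q}\geq1$, it is a subsolution of the original equation with right-hand side $f+C(1-\mu)$. By the standard comparison principle~\cite[Section 8]{CIL}, the maximum of $\mu u_1-u_2-C(1-\mu)t$ over $\bar\Omega\times[t_1,t_2]$ is attained on the parabolic boundary.

If it is attained at a lateral point with $t>t_1$, then $u_2=G$ at that point by Theorem~\ref{teobdy}(ii). This is impossible if $G=+\infty$. If $G=g$, then $u_1\leq u_2$ at that point, so the maximum is at most $O(1-\mu)$. We conclude by letting $\mu\to1$.
\end{proof}

\begin{lema}\label{lemgrowth}
Let $u(x,t)$, $t\geq0$, be continuous on a compact set in $x$, Lipschitz in $t$, and with $\mathrm{osc}\,u(\cdot,t)$ bounded. Assume that, for each $h>0$, both functions $\max_x\pm(u(x,t+h)-u(x,t))$ are nonincreasing in $t$. Then $u+ct$ is bounded for some $c\in\R$.
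\end{lema}

\begin{proof}
Let $m^+(t)$ and $m^-(t)$ be the maximum and the minimum of $u(\cdot,t)-u(\cdot,0)$. Then $m^+$ is subadditive, $m^-$ is superadditive, and $m^+-m^-$ is bounded. Hence $m^\pm(t)/t$ have a common limit $-c$, and $m^-(t)\leq-ct\leq m^+(t)$ for all $t$.
\end{proof}

\begin{prop}\label{bounded}
Let $u_0\in C^2(\bar\Omega)$. There is $c\geq0$ such that, for large $t$, the function $u+ct$ is a bounded $G$-solution of the equation with right-hand side $f+c$. Here $G=g$ if $c=0$, and $G=+\infty$ if $c>0$.
\end{prop}

\begin{proof}
By Theorem~\ref{teoint}, the oscillation of $u(\cdot,t)$ is bounded. Since $u\leq g$ on $\partial\Omega$, the function $u$ is bounded above. If it is also bounded below, we take $c=0$.

Otherwise $u(\cdot,T)\leq u_0$ for some $T>0$, and Proposition~\ref{comp} gives $u(\cdot,t+T)\leq u(\cdot,t)$ for all $t$. As $u$ is Lipschitz in $t$ and unbounded below, it tends uniformly to $-\infty$. So for large $t$ we have $u<g$ on $\partial\Omega$, and $u$ is a $(+\infty)$-solution. Proposition~\ref{comp} and Lemma~\ref{lemgrowth} provide $c$, which is positive because $u\to-\infty$.
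\end{proof}

\section{Large Time Behavior.}\label{secLTB}

Let $D$ be either $\Omega$ or the torus $\T^N$, in which case $\bar D=D$ and $\partial D=\emptyset$. We assume that $H$ is continuous on $\bar D\times\R^N$ and satisfies one of the following conditions.

\medskip\noindent
{\bf (H1)} \textsl{$H$ is locally Lipschitz in $(x,\xi)$.}

\medskip\noindent
{\bf (H2)} \textsl{For each $R>0$ there is $C_R$ such that, for $x\in\bar D$ and $|\xi|,|\xi'|\leq R$,}
$$|H(x,\xi)-H(x,\xi')|\leq C_R(|\xi|+|\xi'|)^{(p-2)/2}|\xi-\xi'| .$$

Condition (H2) holds for $H=|\xi|^q-f(x)$ when $q\geq p/2$ and $f$ is merely continuous.

\subsection{Contact Points.}\label{seccontact}
Let $\tilde u$ be a bounded and uniformly continuous function on $\bar D\times[t_0,\infty)$. Assume that it solves~\eqref{E} in $D$, that it is Lipschitz in $t$, and that $D\tilde u(\cdot,t)$ is bounded in $C^\alpha$ on each compact subset of $D$, uniformly in $t$.

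We denote by $\E$ the set of locally uniform limits on $\bar D\times\R$ of the translates $\tilde u(\cdot,\cdot+t_n)$, where $t_n\to\infty$. This set is nonempty, uniformly bounded, compact, and invariant under time translations. Its elements solve~\eqref{E} in $D\times\R$ and inherit the above estimates. In particular, the map $(U,x,t)\mapsto DU(x,t)$ is continuous on $\E\times D\times\R$.

It will be enough to prove that
\begin{equation}\label{mono}
\mbox{every }U\in\E\mbox{ is nonincreasing in }t .
\end{equation}
Indeed, under~\eqref{mono}, $U(\cdot,t)$ converges uniformly to some $v$ as $t\to\infty$. This $v$ is a time-independent element of $\E$, so $\tilde u(\cdot,t_n)\to v$ along some sequence $t_n\to\infty$. In both of our settings the comparison principle shows that $\|\tilde u(\cdot,t)-v\|_\infty$ is nonincreasing. Hence it tends to zero.

Assume that~\eqref{mono} fails. Then we can fix $\eta>0$ so small that the function
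$$W(U,x,h)=U(x,h)-U(x,0)-\eta h,\qquad(U,x,h)\in\E\times\bar D\times[0,\infty),$$
has a positive maximum $M$. We call its maximum points \emph{contact points}. They form a compact set, on which $h>0$. By translation invariance,
\begin{equation}\label{st}
U(x,s)-U(x,t)-\eta(s-t)\leq M\quad\mbox{for all }U\in\E,\ x\in\bar D,\ s\geq t .
\end{equation}

\begin{lema}\label{lemcrit}
If $(U,x_0,h)$ is a contact point and $x_0\in D$, then $DU(x_0,0)=DU(x_0,h)=0$.
\end{lema}

\begin{proof}
The function $w(x,t)=U(x,t+h)-U(x,t)-\eta h$ is at most $M$, and equals $M$ at $(x_0,0)$. So the two gradients have a common value $\xi$. Suppose that $\xi\neq0$. Let $J$ be the largest interval containing $0$ and contained in $(-\infty,0]$ on which
$$w(x_0,t)=M,\qquad DU(x_0,t)=\xi,\qquad U(x_0,t)=U(x_0,0)+\eta t .$$
The interval $J$ is closed. Suppose that it has a smallest element $t_1$. By Lemma~\ref{lemlin}, $w=M$ on $B_r(x_0)\times[t_1-r,t_1]$ for some $r\in(0,h)$.

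Let $x\in B_r(x_0)$ and $t,t'\in[t_1-r,t_1]$. We apply~\eqref{st} to the times $t+h$ and $t'$, and use $w(x,t)=M$. This gives $U(x,t)-\eta t\leq U(x,t')-\eta t'$. Exchanging $t$ and $t'$, we obtain
$$U(x,t)=U(x,t_1)+\eta(t-t_1)\quad\mbox{on }B_r(x_0)\times[t_1-r,t_1].$$
In particular $DU(x_0,t)=\xi$ for these times. Thus $[t_1-r,t_1]\subset J$, a contradiction. Therefore $J=(-\infty,0]$, which is impossible because $U$ is bounded.
\end{proof}

For $\mu\in(0,1)$ and $\epsilon>0$, we introduce
$$\Phi_{\mu,\epsilon}(U,x,y,h)=\mu U(x,h)-U(y,0)-\eta h-\frac{|x-y|^2}{2\epsilon}.$$
On the torus we regard the elements of $\E$ as periodic functions on $\R^N$.

\begin{lema}\label{lemdouble}
Let $(U,x,y,h)$ maximize $\Phi_{\mu,\epsilon}$ over $\E\times O\times O\times(0,\infty)$, where $O\subset D$ is open. Then $P:=(x-y)/\epsilon$ equals $DU(y,0)$. Moreover, there are symmetric matrices $X,Y$ such that
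\begin{gather}
\langle X\zeta,\zeta\rangle-\langle Y\zeta',\zeta'\rangle\leq\frac3\epsilon|\zeta-\zeta'|^2\quad\mbox{for all }\zeta,\zeta'\in\R^N,\label{mat}\\
\frac\eta\mu-\mu^{1-p}\Tr(A(P)X)+H\Big(x,\frac P\mu\Big)\leq0\leq\eta-\Tr(A(P)Y)+H(y,P).\label{visc}
\end{gather}
\end{lema}

\begin{proof}
By translation invariance, $(x,h,y,0)$ is a local maximum point of
$$(x,s,y,t)\mapsto\mu U(x,s)-U(y,t)-\eta(s-t)-\frac{|x-y|^2}{2\epsilon}.$$
We apply the theorem of sums in the variables $(x,s)$ and $(y,t)$, and use $A(P/\mu)=\mu^{2-p}A(P)$.
\end{proof}

\subsection{A Substitute for the Strong Maximum Principle.}

\begin{prop}\label{key}
Assume \emph{(H1)} or \emph{(H2)}. If~\eqref{mono} fails, then there is a contact point $(U,x,h)$ with $x\in\partial D$. In particular,~\eqref{mono} holds when $D=\T^N$.
\end{prop}

\begin{proof}
Suppose that all contact points have $x\in D$.

\step{1.- The case of (H1).} We take $\epsilon=1-\mu$, a choice in the spirit of the weak Bernstein method~\cite{B}. Let $(U_\mu,x_\mu,y_\mu,h_\mu)$ maximize $\Phi_{\mu,\epsilon}$ over $\E\times\bar D\times\bar D\times[0,\infty)$. As $\mu\to1$, a subsequence converges to $(U,x,x,h)$, where $(U,x,h)$ is a contact point. Hence Lemma~\ref{lemdouble} applies for $\mu$ close to $1$. By Lemma~\ref{lemcrit},
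$$P=DU_\mu(y_\mu,0)\to DU(x,0)=0 .$$
Let $\lambda=\mu^{(1-p)/2}$, and let $\sigma_1,\dots,\sigma_N$ be the columns of $A(P)^{1/2}$. We apply~\eqref{mat} with $\zeta=\lambda\sigma_i$ and $\zeta'=\sigma_i$, and sum over $i$. This gives
$$\mu^{1-p}\Tr(A(P)X)-\Tr(A(P)Y)\leq\frac{3(\lambda-1)^2}{1-\mu}\Tr A(P)\leq C(1-\mu)|P|^{p-2}.$$
Since $|x_\mu-y_\mu|=(1-\mu)|P|$, condition (H1) gives
$$|H(x_\mu,P/\mu)-H(y_\mu,P)|\leq C(1-\mu)|P| .$$
We insert both estimates in~\eqref{visc} and divide by $1-\mu$. The result is $\eta\leq C(|P|^{p-2}+|P|)$, which contradicts $P\to0$.

\step{2.- The case of (H2).} Fix a contact point $(U,x_0,h)$, and set
$$w=U(\cdot,\cdot+h)-U,\qquad\rho=|DU(\cdot,\cdot+h)|+|DU|,\qquad\psi=\frac1h\int_t^{t+h}U(x,s)\,ds .$$
Then $\max w=M+\eta h$ and $\psi_t=w/h$. By Lemma~\ref{lemcrit} and the compactness of $\E$, there is a compact set $D'\subset D$ with the following property. For every $\epsilon>0$ there is $k\in(\eta h,M+\eta h)$ such that
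$$x\in D'\quad\mbox{and}\quad\rho(x,t)\leq\epsilon\qquad\mbox{whenever }w(x,t)\geq k .$$
On $D'\times\R$ the gradient $D\psi$ is bounded, and the coefficient $b$ in~\eqref{lin} satisfies $|b|\leq C\rho^{(p-2)/2}$.

Let $L>0$, $\varphi=(w-k)^+$ and $I(t)=\int_D\varphi^2e^{-L\psi}dx$. We test~\eqref{lin} with $\varphi e^{-L\psi}$ and use Young's inequality. For almost every $t$,
\begin{align*}
\int_Dw_t\,\varphi e^{-L\psi}
&=-\int_D\big(aD\varphi\cdot(D\varphi-L\varphi D\psi)+\varphi\,b\cdot D\varphi\big)e^{-L\psi}\\
&\leq C_1\int_D(1+L^2\rho^{p-2})\,\varphi^2e^{-L\psi},
\end{align*}
where $C_1$ does not depend on $L$, $\epsilon$ or $k$. Since $\psi_t\geq\eta$ wherever $\varphi>0$, we get
$$I'\leq\big(2C_1+2C_1L^2\epsilon^{p-2}-L\eta\big)I .$$
We choose $L=(4C_1+1)/\eta$, and then $\epsilon$ such that $L^2\epsilon^{p-2}\leq1$. Then $I'\leq-I$ on $\R$. As $I$ is bounded and nonnegative, it vanishes identically. This contradicts $w(x_0,0)>k$.
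\end{proof}

\subsection{Periodic Equations.}

\begin{teo}\label{teoT}
Let $p>2$, and let $H$ be locally Lipschitz on $\T^N\times\R^N$. Let $u\in C(\T^N\times[0,\infty))$ be a solution of~\eqref{E} that is Lipschitz in $x$, uniformly in $t$. Then there are $c\in\R$ and a solution $v$ of
$$-\Delta_pv+H(x,Dv)=c\quad\mbox{in }\T^N$$
such that $u(\cdot,t)+ct\to v$ uniformly as $t\to\infty$.
\end{teo}

\begin{proof}
Let $R$ be the Lipschitz constant of $u$ in $x$, and let $\pi_R$ be the projection onto $\bar B_R$. Replacing $H$ by $H(x,\pi_R\xi)$, we may assume that $H$ is bounded and globally Lipschitz. The comparison principle and Perron's method then apply~\cite{CIL}.

Let $u^k$ be the solutions with $C^2$ initial data converging uniformly to $u(\cdot,0)$. Then $u^k\to u$ uniformly on $\T^N\times[0,\infty)$. Each $u^k$ has bounded oscillation in $x$, and is Lipschitz in $t$ by comparison. Its time slices therefore have bounded $p$-Laplacian, and (R) bounds $Du^k(\cdot,t)$ in $C^\alpha$.

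By Lemma~\ref{lemgrowth}, $\tilde u=u^k+ct$ is bounded for some $c$. This constant does not depend on $k$, because $u^k-u$ is bounded. We apply Section~\ref{seccontact} and Proposition~\ref{key} to $\tilde u$, with Hamiltonian $H-c$. It follows that $u^k+ct$ converges uniformly as $t\to\infty$. Hence so does $u+ct$, and the limit solves the stationary equation by stability.
\end{proof}

\begin{cor}\label{corT}
Assume that $H$ is locally Lipschitz and that, for some $K>0$,
\begin{equation}\label{H3}
|H(x,\xi)-H(y,\xi)|\leq K(1+|\xi|^{p-1})\quad\mbox{for all }x,y,\xi .
\end{equation}
Then, for each $u_0\in C(\T^N)$, equation~\eqref{E} has a unique continuous solution with initial datum $u_0$, and the conclusion of Theorem~\ref{teoT} holds for it. This applies in particular to $H=|\xi|^q-f(x)$, for any $q\geq1$ and any Lipschitz $f$.
\end{cor}

\begin{proof}
First let $u_0$ be Lipschitz. Let $u$ be the solution for the Hamiltonian $H(x,\pi_R\xi)$, which also satisfies~\eqref{H3}. Set $\omega(s)=1-e^{-Ks}$. Choose $L$ so large that $u_0(x)-u_0(y)\leq L\omega(|x-y|)$ on $\R^N\times\R^N$, and $L\omega'(\sqrt N)>1$.

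Suppose that $u(x,t)-u(y,t)-L\omega(|x-y|)$ has a positive maximum over $\R^{2N}\times[0,T]$. At a maximum point we have $t>0$ and, by periodicity, $0<|x-y|\leq\sqrt N$. The test gradient $P$ then satisfies $|P|=L\omega'>1$. But the parabolic theorem of sums, with~\eqref{IL} and~\eqref{H3}, gives $2K|P|^{p-1}\leq K(1+|P|^{p-1})$, a contradiction. So $u(\cdot,t)$ is $LK$-Lipschitz for all $t$. For $R\geq LK$, the function $u$ solves~\eqref{E}, and Theorem~\ref{teoT} applies.

The comparison principle holds between such a solution and any continuous solution, because the gradients that arise in the doubling of variables are bounded. Existence, uniqueness and convergence for continuous $u_0$ follow by uniform approximation.
\end{proof}

\subsection{The Dirichlet Problem.}
We now prove our main result.

\begin{teo}\label{teoD}
Let $q>p>2$, and let $\Omega\subset\R^N$ be a bounded domain with $C^2$ boundary. Let $f,u_0\in C(\bar\Omega)$ and $g=u_0|_{\partial\Omega}$, and let $u$ be the solution of~\eqref{DP}. Then there are a constant $c\geq0$, independent of $u_0$ and $g$, and a function $v\in C(\bar\Omega)$ such that
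$$u(\cdot,t)+ct\to v\quad\mbox{uniformly on }\bar\Omega,\ \mbox{as }t\to\infty .$$
The limit solves $-\Delta_pv+|Dv|^q=f+c$ in $\Omega$. If $c=0$, it satisfies $v=g$ on $\partial\Omega$ in the viscosity sense. If $c>0$, it satisfies the state constraint condition, that is, it is a supersolution on $\bar\Omega$.
\end{teo}

\begin{proof}
\step{1.- Reductions.} Assume first that $u_0\in C^2(\bar\Omega)$. Let $c$ and $G$ be given by Proposition~\ref{bounded}, and set $\tilde u=u+ct$ and $F=f+c$. By Theorem~\ref{teoint}, we are in the setting of Section~\ref{seccontact}, with $H=|\xi|^q-F(x)$. This Hamiltonian satisfies (H2).

By stability, the elements of $\E$ are $G$-solutions, and their time slices lie in a fixed class $\Sol_\Lambda(\Omega)$. In view of Proposition~\ref{comp}, it suffices to prove~\eqref{mono}. Suppose that it fails. By Proposition~\ref{key}, there is then a contact point with $x\in\partial\Omega$.

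\step{2.- Large gradients near the boundary.} By the H\"older estimate, there is $r_0>0$ such that $W(U,x,h)\geq M/2$ implies
$$U(z,0)<U(z,h)\leq G(z)\quad\mbox{for all }z\in\partial\Omega\cap B_{2r_0}(x).$$
Thus $U(\cdot,0)$ is constrained on $\partial\Omega\cap B_{2r_0}(x)$. Fix $R>0$ with
\begin{equation}\label{R}
R^q>(p-1)(\eta+\|F\|_\infty).
\end{equation}
By Theorem~\ref{teobdy}(i), there is $\delta\in(0,r_0)$ such that
\begin{equation}\label{large}
|DU(x,0)|\geq R\quad\mbox{whenever }W(U,x,h)\geq M/2\mbox{ and }0<d(x)\leq\delta .
\end{equation}
By Lemma~\ref{lemcrit}, no contact point has $d(x)=\delta$. By compactness, there is $\sigma\in(0,M/2)$ such that $W\leq M-\sigma$ whenever $d(x)=\delta$.

\step{3.- Moving the maximum off the boundary.} Let $\Sigma=\{x\in\bar\Omega:d(x)\leq\delta\}$, and consider
$$W_\mu(U,x,h)=\mu U(x,h)-U(x,0)-\eta h\quad\mbox{on }\E\times\Sigma\times[0,\infty).$$
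The maximum of $W$ over this set is $M$, by Step 1, and $W_\mu\to W$ uniformly as $\mu\to1$. Fix $\mu<1$ so close to $1$ that $W>M-\sigma$ at every maximum point of $W_\mu$. Every such point has $h>0$ and $d(x)<\delta$. It also has $d(x)>0$, by Theorem~\ref{teobdy}(ii) and Step 2. Hence it satisfies $|DU(x,0)|\geq R$, by~\eqref{large}.

\step{4.- The contradiction.} Maximize $\Phi_{\mu,\epsilon}$ over $\E\times\Sigma\times\Sigma\times[0,\infty)$. As $\epsilon\to0$, a subsequence of maximum points converges to $(U,x,x,h)$, where $(U,x,h)$ maximizes $W_\mu$. So Lemma~\ref{lemdouble} applies for small $\epsilon$, and $P\to P_0:=DU(x,0)$.

By~\eqref{mat} we have $X\leq Y$. We multiply the first inequality in~\eqref{visc} by $\mu^{p-1}$, subtract the second, and let $\epsilon\to0$. This yields
$$(\mu^{p-1-q}-1)|P_0|^q\leq(1-\mu^{p-2})\eta-(1-\mu^{p-1})F(x)\leq(p-1)(1-\mu)(\eta+\|F\|_\infty).$$
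Since $q>p$, we have $\mu^{p-1-q}-1\geq1-\mu$. As $|P_0|\geq R$, this contradicts~\eqref{R}. Hence~\eqref{mono} holds, and $u+ct$ converges uniformly.

\step{5.- Continuous data.} Any two solutions of~\eqref{DP} with the same $f$ have a bounded difference, so $c$ does not depend on $u_0$ or $g$. Now let $u_0$ be continuous, and approximate it uniformly by $C^2$ functions. The corresponding solutions converge to $u$ uniformly on $\bar\Omega\times[0,\infty)$. Hence $u+ct$ converges uniformly as $t\to\infty$. The equation and the boundary condition for $v$ follow by stability, since for $c>0$ we have $u<g$ on $\partial\Omega$ at large times.
\end{proof}

\subsection{An Example.}\label{secex}
Under the assumptions of Corollary~\ref{corT}, both the strong maximum principle and the uniqueness of the limit profile can fail. Let $N=1$, $\phi(x)=\cos4\pi x$ and $H(x,\xi)=\phi'(x)\xi$. For $k\in(-1,1)$, the set $\{\phi>k\}\subset\T$ consists of two congruent intervals. Define
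$$v_k'=\pm\Big(\frac{p-2}{p-1}(\phi-k)^+\Big)^{1/(p-2)},$$
with the sign $+$ on one interval and the sign $-$ on the other. This function has zero mean, so it has a periodic primitive $v_k$.

Where $v_k'\neq0$, a direct computation gives $\Delta_pv_k=\phi'v_k'$. Where $v_k'=0$, the viscosity inequalities hold because $A(0)=0$ and $H(x,0)=0$. Thus all the $v_k$ are stationary solutions, as are the constants, and no two of the $v_k$ differ by a constant. Each $v_k$ touches the constant solution $\max v_k$ from below without coinciding with it.

For the particular Hamiltonian of~\eqref{DP}, we do not decide whether the ergodic profile is unique up to constants. Theorem~\ref{teoD} shows that convergence holds in either case.

\end{document}
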